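\documentclass[11pt,conference]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{defn}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gb}{\mathbf{G}}
\newcommand{\Fb}{\mathbf{F}}
\newcommand{\Sb}{\mathbf{S}}
\newcommand{\xb}{\mathbf{x}}
\newcommand{\yb}{\mathbf{y}}
\newcommand{\zb}{\mathbf{z}}
\newcommand{\ub}{\mathbf{u}}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title{A Flooding Approach to the Capacity of\\
Deterministic Relay Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Avestimehr, Diggavi and Tse
that the capacity of a linear deterministic relay network is the
smallest rank of a cut. In each time slot, each node sends a random
linear function of everything it knows. For a fixed nonzero message,
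the set of nodes that have heard something nonzero can only grow, and
until it reaches the destination it is a cut. It stays unchanged in a
slot with probability $2^{-r}$, where $r$ is the rank of that cut. A
union bound finishes the proof. The argument applies directly to any
topology, cycles included, and needs no layered special case, unfolded
network, block structure or information measure. Finally, we carry it
over to multicast and to nonlinear deterministic networks.
\end{abstract}

\section{Introduction}

Two features make the max-flow min-cut theorem for deterministic
wireless networks look harder than its wireline counterpart:
\begin{itemize}
\item first, \emph{coupled links}: since signals are broadcast and
added, the value of a cut is the rank of a matrix and not a sum over
edges;
\item second, \emph{mixing over time}: when paths have different
lengths or form cycles, signals that left the source at different
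times collide.
\end{itemize}

Avestimehr, Diggavi and Tse stated the theorem in \cite{ADT1} and
proved it in \cite{ADT2,ADT3} by taking these features one at a time.
They first treat layered networks, in which the second is absent. They
then unfold a general network into a layered one, translate codes
between the two networks, and compare their cuts.

In this paper we avoid the reduction by following a single message as
it floods the original network. One calculation, the probability that
a uniform vector lies in the kernel of a matrix, handles the first
feature. The second never has to be examined: we only ask whether a
node has heard anything nonzero yet, and once it has, later collisions
cannot change the answer.

Section~\ref{sec:model} shows the idea on two examples, fixes the
model and identifies what is borrowed from earlier work.
Section~\ref{sec:main} contains the whole proof, and uses no outside
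result. Section~\ref{sec:conn} gives two extensions, on which the main
theorem does not depend. Logarithms are to base $2$.

\section{Flooding in the Deterministic Model}
\label{sec:model}

In the model of \cite{ADT1}, signals are vectors in $\FF_2^q$. A link
of gain $n$ multiplies its input by $\Sb^{q-n}$, where $\Sb$ is the
$q\times q$ down-shift matrix, so that the top $n$ bits get through.
Signals arriving at the same node are added.

\subsection{Point-to-Point}

Suppose the source holds $w\in\FF_2^k$ and sends $\Fb_t w$ over a link
of gain $n$ in slots $t=1,\dots,T$, where the $\Fb_t$ are independent
uniform matrices known to the receiver. By linearity, decoding fails
only if some $w\ne0$ produces the output zero in every slot. For a
fixed $w\neq0$ the vector $\Fb_t w$ is uniform, so each slot gives
zero with probability $2^{-n}$. The failure probability is therefore
less than $2^{k-nT}$.

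\subsection{Single Relay}

Now place a relay $R$ between the source $S$ and the destination $D$,
and let it send a fresh random linear function of its entire past in
each slot. Again fix $w\ne0$. There are two phases.
\begin{itemize}
\item While $R$ has heard only zeros, it sends zero. Both $R$ and $D$
hear zero in a slot with probability $2^{-\max(n_{SR},n_{SD})}$.
\item Once $R$ has heard something nonzero, it sends uniform vectors.
Then $D$ hears zero in a slot with probability
$2^{-\max(n_{RD},n_{SD})}$.
\end{itemize}
The two exponents are the values of the two cuts, and only one slot is
spent passing from the first phase to the second. In a general network
we will spend at most one slot per relay.

\subsection{The Model for General Networks}

A network is a set $V$ of $N$ nodes, consisting of a source $S$, a
destination $D$ and $m=N-2$ relays. In slot $t$ node $i$ sends
$\xb_i[t]\in\FF_2^q$, and node $j$ receives
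\begin{equation}
\label{eq:channel}
\yb_j[t]=\sum_{i\in V}\Gb_{i,j}\,\xb_i[t].
\end{equation}
We allow arbitrary binary $q\times q$ matrices $\Gb_{i,j}$. The model
of \cite{ADT1} is the case $\Gb_{i,j}=\Sb^{q-n_{i,j}}$.

The source holds a message $w$, uniform on a set of size $M$. The
\emph{memory} of a node after $t$ slots is
\begin{align*}
\zb_j[t]&=(\yb_j[1],\dots,\yb_j[t]),\qquad j\ne S,\\
\zb_S[t]&=(w,\yb_S[1],\dots,\yb_S[t]).
\end{align*}
A code of length $T$ specifies each $\xb_j[t]$, $1\le t\le T$, as a
function of $\zb_j[t-1]$, and an estimate of $w$ as a function of
$\zb_D[T]$. Its rate is $(\log M)/T$. The capacity $C$ is the supremum
of the rates attainable with error probability tending to zero as
$T\to\infty$. Randomization at the nodes does not help, since it can
be fixed at its best value.

\subsection{Related Works}

The original proof \cite{ADT2,ADT3} builds on the random coding and
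time expansion of Ahlswede et al.\ \cite{ACLY}. For layered networks
it forms the cut of nodes that can distinguish two messages, and
computes the probability of a kernel. The cuts of the unfolded network
are bounded in \cite{ADT2} by submodularity of entropy. In the journal
version \cite{ADT3}, extra links model node memory, and the bound
comes from counting the changes in a nested sequence of cuts. We use
the distinguishing cut, the kernel probability and this count, but
apply them to the given network, slot by slot.

The closest work in method is Haeupler's projection analysis of
network coded gossip \cite{Haeupler}. It fixes a nonzero vector,
follows the growing set of nodes whose stored packets are not all
orthogonal to it, bounds the number of unsuccessful rounds, and takes
a union bound over vectors. Our proof follows this template.
Censor-Hillel, Haeupler, Lynch and M\'edard \cite{CHLM} apply it to
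radio networks in which colliding packets are added. They measure
progress along one path and obtain the broadcast time up to a constant
factor. The contribution here is the observation that, when progress
is measured across the whole cut, the template yields the exact
capacity of (\ref{eq:channel}) and replaces both stages of the
original proof.

Other proofs use more machinery. Noisy network coding \cite{NNC}
avoids unfolding and covers noisy channels, using blocks, compression
indices and joint typicality decoding. The proofs in \cite{AF,YS,GIZ}
treat layered networks by augmenting paths or matroid theory. They
also give efficient deterministic algorithms, which our argument does
not. Algebraic treatments through transfer matrices with indeterminate
entries appear in \cite{KEYM,PS}. That linear codes attain the
capacity with zero error was noted in \cite{SBK}.

\section{The Unicast Network and its Capacity}
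\label{sec:main}

\begin{defn}
A \emph{cut} is a set $\Omega\subset V$ that contains $S$ but not $D$.
For $A,B\subseteq V$, write $\xb_A$ and $\yb_B$ for the stacked
signals, and $\Gb_{A,B}$ for the block matrix in (\ref{eq:channel})
that gives the contribution of $\xb_A$ to $\yb_B$. Put
\[
c=\min_{\Omega\text{ a cut}}\rank(\Gb_{\Omega,\Omega^c}).
\]
\end{defn}

We begin with the cut-set upper bound, which in this model is a matter
of counting.

\begin{lemma}
\label{lem:upper}
A code of length $T$ decodes at most $2^{cT}$ messages correctly.
Hence $C\le c$.
\end{lemma}

\begin{IEEEproof}
Take a cut $\Omega$ of rank $c$ and let
$\ub[t]=\Gb_{\Omega,\Omega^c}\,\xb_\Omega[t]$, so that
\[
\yb_{\Omega^c}[t]=\ub[t]+\Gb_{\Omega^c,\Omega^c}\,\xb_{\Omega^c}[t].
\]
The nodes of $\Omega^c$ start with empty memories. By induction,
$\ub[1],\dots,\ub[t]$ determine their memories after $t$ slots. The
estimate at $D$ is thus a function of $(\ub[1],\dots,\ub[T])$, which
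takes at most $2^{cT}$ values. So the probability of correct decoding
is at most $2^{cT}/M$, which tends to zero at any rate above $c$.
\end{IEEEproof}

We now prove the main theorem of \cite{ADT1}, with an explicit bound
for each code length.

\begin{theorem}
\label{thm:main}
Every network (\ref{eq:channel}) has capacity $C=c$. Moreover,
whenever
\begin{equation}
\label{eq:k}
k=\lfloor c(T-m)-m\log T\rfloor
\end{equation}
is positive, some linear code of length $T$ delivers $k$ bits without
error.
\end{theorem}

\begin{IEEEproof}
Since $k/T\to c$, Lemma~\ref{lem:upper} leaves only the second
statement to prove. Note that $k>0$ implies $T>m$.

\emph{The code.} The message is $w\in\FF_2^k$. In slot $t$ node $j$
sends
\[
\xb_j[t]=\Fb_{j,t}\,\zb_j[t-1],
\]
where an empty memory gives the zero vector. The entries of all the
matrices $\Fb_{j,t}$ are independent fair bits, drawn once as part of
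the code. For any choice of these matrices, every memory is a linear
function of $w$. So $D$ can decode every message provided that
$\zb_D[T]\ne0$ for every $w\ne0$.

Fix $w\ne0$, and let $\Omega_t=\{j:\zb_j[t]\neq0\}$. Nothing is ever
removed from a memory, so
\[
\{S\}=\Omega_0\subseteq\Omega_1\subseteq\dots\subseteq\Omega_T .
\]
Say that slot $t$ \emph{stalls} if $D\notin\Omega_{t-1}$ and
$\Omega_t=\Omega_{t-1}$.

\emph{A stall is unlikely.} Condition on the matrices of the slots
before $t$. This fixes the memories $\zb_j[t-1]$, the set
$\Omega=\Omega_{t-1}$, and which earlier slots stalled. If
$D\in\Omega$, slot $t$ does not stall. Otherwise $\Omega$ is a cut.
The nodes outside $\Omega$ send zero. Each node inside multiplies a
nonzero vector by its own fresh uniform matrix, so $\xb_\Omega[t]$ is
uniform. The slot stalls exactly when
\[
\yb_{\Omega^c}[t]=\Gb_{\Omega,\Omega^c}\,\xb_\Omega[t]=0,
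\]
which has probability
$2^{-\rank(\Gb_{\Omega,\Omega^c})}\le2^{-c}$. By the chain rule, any
$s$ specified slots all stall with probability at most $2^{-cs}$.

\emph{Failure needs many stalls.} If $\zb_D[T]=0$, every slot that
does not stall adds a relay to $\Omega_t$. There are only $m$ relays,
so some $T-m$ slots all stall. Hence
\begin{equation}
\label{eq:key}
\PP\{\zb_D[T]=0\}\le\binom{T}{m}2^{-c(T-m)}\le 2^{-k},
\end{equation}
by $\binom Tm\le T^m$ and (\ref{eq:k}). There are fewer than $2^k$
nonzero messages, so for some choice of the matrices none of them
gives $\zb_D[T]=0$.
\end{IEEEproof}

For the single relay of Section~\ref{sec:model} we have $m=1$, and the
theorem delivers $\lfloor c(T-1)-\log T\rfloor$ bits against an upper
bound of $cT$. In general the proof never asks what the nodes of
$\Omega_t$ go on to receive, which is why cycles, feedback and unequal
path lengths play no part.

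Both proofs hold over any finite field $\FF$, with $|\FF|$ in place of
$2$ and logarithms to base $|\FF|$. They also cover wireline networks
with unit edges: give each edge a coordinate of its own, and the rank
of a cut becomes the number of edges leaving it.

\section{Connections to Other Relay Networks}
\label{sec:conn}

The same argument recovers two further capacity results of
\cite{ADT2}.

\subsection{Multicast to within $O(\log T)$ bits}

The random code does not depend on which node is the destination.
Suppose that $d$ nodes want the message, and let $c$ be the least of
their minimum cut ranks. Reduce $k$ in (\ref{eq:k}) by
$\lceil\log d\rceil$. The probability in (\ref{eq:key}) is then at
most $2^{-k}/d$ for each destination, so a single code serves all of
them without error. By Lemma~\ref{lem:upper}, no error-free code of
length $T$ carries more than $c(m+1)+m\log T+\log d+2$ bits beyond
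this one. In particular the multicast capacity is $c$.

\subsection{Nonlinear deterministic networks}

Let the alphabets be finite, and replace (\ref{eq:channel}) by
$\yb_j[t]=g_j(\xb_V[t])$ for arbitrary functions $g_j$. Fix a product
distribution $P=\prod_jP_j$ on the inputs, and put
\[
h=\min_{\Omega\text{ a cut}}H(Y_{\Omega^c}\mid X_{\Omega^c}),
\qquad X_V\sim P .
\]
We use Hoeffding's inequality \cite{Hoeffding}: a sum of at most $T$
independent variables in $[0,L]$ falls $\delta T$ or more below its
mean with probability at most $e^{-2\delta^2T/L^2}$.

\begin{theorem}[\cite{ADT2}]
Every rate $R$ with $0<R<h$ is achievable.
\end{theorem}

\begin{IEEEproof}
Take $M=\lceil2^{RT}\rceil$ and $0<\delta<h-R$. Each node $j$ uses a
fresh table in each slot. For every possible value of its memory, the
table lists a symbol to send, drawn independently from $P_j$. Fix the
transmitted message $w$. The resulting inputs
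$\xb_V[1],\dots,\xb_V[T]$ are independent with distribution $P$.

For a cut $\Omega$ and an input $\xb$ in the support of $P$, define
\[
\phi_\Omega(\xb)=-\log\PP\{Y_{\Omega^c}=g_{\Omega^c}(\xb)
\mid X_{\Omega^c}=\xb_{\Omega^c}\}.
\]
These finitely many numbers lie in some interval $[0,L]$, and the mean
of $\phi_\Omega$ under $P$ is at least $h$. Call a sequence of cuts
$\{S\}=\Omega_0\subseteq\dots\subseteq\Omega_T$ a \emph{chain}. A
chain is specified by when, if ever, each relay enters it, so there
are at most $(T+1)^m$ chains. Give a chain the weight
\[
\Phi=\sum_{t:\,\Omega_t=\Omega_{t-1}}\phi_{\Omega_{t-1}}(\xb_V[t]).
\]
The sum has at least $T-m$ terms. By Hoeffding's inequality and a
union bound, with probability tending to one every chain has
$\Phi\ge h(T-m)-\delta T$.

Condition on an input sequence with this property. This reveals only
the table entries used under $w$. For $w'\ne w$, let $\Omega_t$ be the
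set of nodes whose memories after $t$ slots differ under $w$ and $w'$.
If $D\notin\Omega_T$, these sets form a chain.

Suppose that, given also the tables of the slots before $t$, the set
$\Omega=\Omega_{t-1}$ is a cut. In slot $t$ under $w'$, the nodes
outside $\Omega$ send what they sent under $w$. The nodes inside read
unrevealed entries, distributed as $\prod_{j\in\Omega}P_j$. Since $P$
is a product, $\Omega_t=\Omega$ with probability exactly
$2^{-\phi_\Omega(\xb_V[t])}$. Each chain therefore occurs with
probability at most $2^{-\Phi}$. So the probability that some
$w'\neq w$ gives $D$ the same memory as $w$ is at most
\[
M\,(T+1)^m\,2^{-h(T-m)+\delta T}\longrightarrow0 .
\]
Let $D$ output any message consistent with its memory. The error
probability, averaged over $w$ and the tables, tends to zero, and some
choice of tables does at least as well as the average.
\end{IEEEproof}

\end{document}
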